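\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\F}{\mathbb{F}}

\title{Extremal graphs for subdivisions and Berge theta hypergraphs in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K'_{s,t}$ be the $1$-subdivision of $K_{s,t}$. Conlon, Janzer and Lee proved that $\ex(n,K'_{s,t})=O(n^{3/2-1/(2s)})$ and asked how large $t$ must be for this bound to be tight. We show that $t=7$ suffices when $s=3$, improving the value $25$ of Zhang, Xu and Ge. For general $s$ we show that $t=10^{s}s^{6s}$ suffices, where the previous estimate was $s^{O(s^{2})}$. We also prove that the $3$-uniform linear Tur\'an number of the Berge theta hypergraph $\Theta^{B}_{3,t}$ has order $n^{4/3}$ for every $t\ge3$. This was known for $t\ge217$, and now only the Berge $6$-cycle remains. The constants $7$ and $3$ come from a single explicit graph on $\mathrm{SL}_{2}(2^{k})$. No proof requires a computer.
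\end{abstract}

\section{Introduction}

The Tur\'an number $\ex(n,H)$ is the largest size of an $H$-free graph of order $n$. When $H$ is bipartite, even its order of magnitude is usually unknown, and the missing ingredient is often a construction. For example, K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} proved that $\ex(n,K_{s,t})=O(n^{2-1/s})$. This bound is known to be tight for $t\ge s$ when $s\in\{2,3\}$ \cite{Brown,ERS}, but for larger $s$ only when $t$ is considerably larger than $s$. Tight lower bounds have come mainly from two sources.
\begin{enumerate}
\item \textbf{Explicit constructions} define adjacency by carefully chosen equations over a finite field. The norm graphs \cite{ARS,KRS}, which handle $K_{s,t}$ for $t>(s-1)!$, are the standard example.
\item \textbf{Random algebraic constructions} \cite{BBK,Bukh15} choose the equations at random. They apply to theta graphs \cite{Conlon} and to powers of balanced rooted trees \cite{BC}, and they supply the lower bounds in the work on rational exponents that led to \cite{rational}. Their drawback is that the forbidden graph has to be very large. For $K_{s,t}$, Bukh \cite{Bukh24} reduced the required $t$ to an exponential function of $s$.
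\end{enumerate}

We study how small the forbidden structure can be in two problems. The first concerns the graph $K'_{s,t}$, obtained from $K_{s,t}$ by subdividing every edge once. Conlon, Janzer and Lee \cite{CJL} proved that
\begin{equation}\label{eq:CJL}
\ex(n,K'_{s,t})=O\big(n^{\frac32-\frac1{2s}}\big)\qquad(2\le s\le t).
\end{equation}
They deduced from \cite{BC} that this is tight for large $t$, and raised the following question.

\begin{problem}\label{prob}
For $s\ge2$, how large is the least integer $t=t(s)$ for which $\ex(n,K'_{s,t})$ has order $n^{\frac32-\frac1{2s}}$?
\end{problem}

Interchanging $s$ and $t$ in \eqref{eq:CJL} shows that $t(s)\ge s$. Verstra\"ete and Williford \cite{VW} proved that $t(2)\le3$. Zhang, Xu and Ge \cite{ZXG} proved that $t(3)\le25$ by computing resultants in MAGMA, and to our knowledge this has not been improved. Our first result lowers it to $7$.

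\begin{theorem}\label{thm:seven}
$\ex(n,K'_{3,t})=\Theta(n^{4/3})$ for every $t\ge7$.
\end{theorem}

For $s\ge4$, the best estimate we know of is $t(s)\le s^{O(s^{2})}$, which comes from the construction in \cite{BC} (see \cite{ZXG}). We improve it to $s^{O(s)}$.

\begin{theorem}\label{thm:general}
If $s\ge2$ and $t\ge10^{s}s^{6s}$, then $\ex(n,K'_{s,t})=\Theta\big(n^{\frac32-\frac1{2s}}\big)$.
\end{theorem}

The second problem concerns hypergraphs. Let $\theta_{\ell,t}$ be the graph formed by $t$ internally disjoint paths of length $\ell$ with common ends. A hypergraph contains a \emph{Berge theta} $\Theta^{B}_{\ell,t}$ if there is a copy of $\theta_{\ell,t}$ on its vertex set whose edges lie in pairwise distinct hyperedges. A hypergraph is \emph{linear} if no pair of vertices lies in two hyperedges. We write $\ex^{lin}_{r}(n,\Theta^{B}_{\ell,t})$ for the largest size of a linear $r$-uniform hypergraph of order $n$ with no $\Theta^{B}_{\ell,t}$. He and Tait \cite{HT} proved, even without linearity, that
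\begin{equation}\label{eq:HT}
\ex^{lin}_{r}(n,\Theta^{B}_{\ell,t})=O\big(n^{1+\frac1\ell}\big)
\end{equation}
for fixed $r,\ell,t$. For $r=\ell=3$, Zhang, Xu and Ge \cite{ZXG} gave a matching lower bound when $t\ge217$. We do so for every $t\ge3$.

\begin{theorem}\label{thm:theta}
$\ex^{lin}_{3}(n,\Theta^{B}_{3,t})=\Theta(n^{4/3})$ for every $t\ge3$.
\end{theorem}

Table~\ref{table} compares these results with the earlier ones. Section~\ref{sec:tools} introduces the graph behind Theorems~\ref{thm:seven} and~\ref{thm:theta}. Theorems~\ref{thm:seven}, \ref{thm:general} and~\ref{thm:theta} are proved in Sections~\ref{sec:seven}, \ref{sec:general} and~\ref{sec:theta}, respectively. Section~\ref{sec:end} lists the cases that remain open.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}\hline
Statement & Earlier range & This paper & Necessary\\\hline
$\ex(n,K'_{3,t})=\Theta(n^{4/3})$ & $t\ge25$ \cite{ZXG} & $t\ge7$ & $t\ge3$\\
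$\ex(n,K'_{s,t})=\Theta(n^{3/2-1/(2s)})$ & $t\ge s^{O(s^{2})}$ \cite{BC} & $t\ge10^{s}s^{6s}$ & $t\ge s$\\
$\ex^{lin}_{3}(n,\Theta^{B}_{3,t})=\Theta(n^{4/3})$ & $t\ge217$ \cite{ZXG} & $t\ge3$ & $t\ge2$\\\hline
\end{tabular}
\caption{Values of $t$ for which the upper bounds are known to be tight.}\label{table}
\end{table}

\section{The main construction}\label{sec:tools}

Throughout, $q$ is a power of $2$. For vectors $v=(x,y)$ and $w=(x',y')$ in $\F_{q}^{2}$, put
\[[v,w]=xy'+x'y.\]
This is the determinant. It is bilinear and symmetric, and it vanishes exactly when $v$ and $w$ are linearly dependent. If $[d,e]\ne0$, then every vector $w$ satisfies
\begin{equation}\label{eq:cramer}
w=\frac{[e,w]\,d+[d,w]\,e}{[d,e]}.
\end{equation}

\begin{construction}\label{con:G}
The vertices of $G_{q}$ are the pairs $(v,v')\in\F_{q}^{2}\times\F_{q}^{2}$ with $[v,v']=1$. Two vertices $(v,v')$ and $(u,u')$ are adjacent if
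\[[v,u]=1\qquad\text{and}\qquad[v',u]+[v,u']=1.\]
\end{construction}

The relation is symmetric and has no loops. The vertex set is $\mathrm{SL}_{2}(q)$, which has $q^{3}-q$ elements. The first equation alone defines a familiar $C_{4}$-free graph of the type in \cite{Brown,ERS}, and $G_{q}$ is a $q$-fold cover of it. We call $v$ the \emph{first component} of $(v,v')$.

\begin{lemma}\label{lem:nbr}
The neighbours of $(v,v')$ are the vertices $(u,u')$ with
\[u=v'+\sigma v,\qquad u'=v+(1+\sigma)u\qquad(\sigma\in\F_{q}).\]
In particular, $G_{q}$ is $q$-regular, and a neighbour of a given vertex is determined by its first component.
\end{lemma}

\begin{proof}
The solutions of $[v,u]=1$ are $u=v'+\sigma v$, and for these $[v',u]=\sigma$. Given such a $u$, the solutions of $[u,u']=1$ are $u'=v+\tau u$, and for these $[v,u']=\tau$. The remaining condition is therefore $\sigma+\tau=1$.
\end{proof}

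\begin{lemma}\label{lem:two}
Suppose that two distinct vertices $(v,v')$ and $(w,w')$ have a common neighbour $(u,u')$. Then
\[[v,w]\ne0,\qquad u=\frac{v+w}{[v,w]},\qquad[v,w']=[v',w]+[v,w]^{2}.\]
In particular, the common neighbour is unique, so $G_{q}$ is $C_{4}$-free.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nbr} applied to $(u,u')$, there are $\sigma\ne\tau$ with
\[v=u'+\sigma u,\quad v'=u+(1+\sigma)v,\quad w=u'+\tau u,\quad w'=u+(1+\tau)w.\]
Hence $[v,w]=\sigma+\tau\ne0$ and $v+w=(\sigma+\tau)u$. Moreover,
\[[v,w']+[v',w]=\big(1+(1+\tau)[v,w]\big)+\big(1+(1+\sigma)[v,w]\big)=[v,w]^{2}.\]
Uniqueness follows from the formula for $u$ and Lemma~\ref{lem:nbr}.
\end{proof}

Since squaring is additive, the last equation of Lemma~\ref{lem:two} is additive in $(w,w')$. This allows us to eliminate variables by hand in the next section.

\section{Constructions of $K'_{3,7}$-free graphs}\label{sec:seven}

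As in \cite{ZXG}, we remove degenerate configurations by restricting one coordinate to a set that avoids a few equations. Write $\pi(v)$ for the first coordinate of $v\in\F_{q}^{2}$. For $S\subseteq\F_{q}^{*}$, let $G_{q}[S]$ be the subgraph of $G_{q}$ induced by the vertices $(v,v')$ with $\pi(v)\in S$.

\begin{lemma}\label{lem:S}
There is a set $S\subseteq\F_{q}^{*}$ such that $G_{q}[S]$ has at least $q^{2}(q-1)^{2}/32$ edges and
\begin{equation}\label{eq:S}
x+y+z\ne0,\qquad x^{-1}+y^{-1}+z^{-1}\ne0\qquad\text{for all }x,y,z\in S.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\F_{2}$-linear maps $\psi_{1},\psi_{2}:\F_{q}\to\F_{2}$ uniformly and independently, and let
\[S=\{x\in\F_{q}^{*}:\psi_{1}(x)=\psi_{2}(x^{-1})=1\}.\]
Applying $\psi_{1}$ and $\psi_{2}$ to the two sums proves \eqref{eq:S}. Exactly $q(q-1)$ vertices have $\pi(v)=0$, so at least
\[\tfrac12q^{2}(q^{2}-1)-q^{2}(q-1)=\tfrac12q^{2}(q-1)^{2}\]
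edges avoid them. Any two nonzero elements, equal or not, both lie in $S$ with probability at least $1/16$. The lemma follows by taking expectations.
\end{proof}

Fix such a set $S$, and suppose that $G_{q}[S]$ contains a copy of $K'_{3,t}$ with $t\ge1$. Let $a_{i}=(v_{i},v'_{i})$, $i=1,2,3$, be the vertices coming from the part of size $3$. Call the $t$ vertices coming from the other part the \emph{centres}. We will show that $t\le6$. Put
\[h_{i}(w)=[v'_{i},w]+[v_{i},w]^{2}.\]
By Lemma~\ref{lem:two}, every centre $(w,w')$ satisfies
\begin{align}
[v_{i},w]&\ne0\qquad\quad\ (i=1,2,3),\label{eq:c1}\\
[v_{i},w']&=h_{i}(w)\qquad(i=1,2,3),\label{eq:c2}\\
[w,w']&=1.\label{eq:c3}
\end{align}

\begin{lemma}\label{lem:distinct}
The vectors $v_{1},v_{2},v_{3}$ are distinct, and a centre is determined by its first component.
\end{lemma}

\begin{proof}
If $v_{i}=v_{j}$ with $i\ne j$, then $v'_{i}+v'_{j}$ is a nonzero multiple of $v_{i}$. Adding the equations \eqref{eq:c2} for $i$ and $j$ gives $[v'_{i}+v'_{j},w]=0$, contrary to \eqref{eq:c1}. For the second statement, note that $v_{1},w$ is a basis and that \eqref{eq:c2} and \eqref{eq:c3} prescribe $[v_{1},w']$ and $[w,w']$. So $w'$ is given by \eqref{eq:cramer}.
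\end{proof}

We distinguish two cases, according to the dimension of the span of $v_{1},v_{2},v_{3}$.

\subsection{$v_{1},v_{2},v_{3}$ span a line}\label{sub:line}

Write $v_{i}=\nu_{i}^{-1}d$ with $d\ne0$ and distinct $\nu_{i}\in\F_{q}^{*}$, and choose $e$ with $[d,e]=1$. Then $v'_{i}=\nu_{i}e+\eta_{i}d$ for some $\eta_{i}\in\F_{q}$. For a centre $(w,w')$, put $x=[e,w]$, $y=[d,w]$ and $z=[d,w']$. By \eqref{eq:c1} we have $y\ne0$, and \eqref{eq:c2} becomes
\begin{equation}\label{eq:par}
z=\nu_{i}^{2}x+\nu_{i}\eta_{i}y+\nu_{i}^{-1}y^{2}\qquad(i=1,2,3).
\end{equation}
Multiply the $i$th equation by $\nu_{j}^{2}+\nu_{k}^{2}$, where $\{i,j,k\}=\{1,2,3\}$, and add the results. The terms in $x$ and $z$ cancel. We are left with $\alpha y^{2}+\beta y=0$, where $\beta$ does not depend on the centre and
\[\alpha=\sum_{i=1}^{3}\frac{\nu_{j}^{2}+\nu_{k}^{2}}{\nu_{i}}=\frac{(\nu_{1}+\nu_{2})(\nu_{1}+\nu_{3})(\nu_{2}+\nu_{3})(\nu_{1}+\nu_{2}+\nu_{3})}{\nu_{1}\nu_{2}\nu_{3}}.\]
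Since $\nu_{i}=\pi(d)/\pi(v_{i})$, the second condition in \eqref{eq:S} shows that $\alpha\ne0$. Hence $y=\beta/\alpha$. The sum of the first two equations in \eqref{eq:par} then determines $x$, and $x,y$ determine $w$. Therefore $t\le1$ in this case.

\subsection{$v_{1},v_{2},v_{3}$ span the plane}\label{sub:plane}

After relabelling, we may assume that $[v_{1},v_{2}]\ne0$. Define
\[g(w)=\frac{h_{2}(w)v_{1}+h_{1}(w)v_{2}}{[v_{1},v_{2}]},\qquad C(w)=[w,g(w)]+1.\]
Then $[v_{i},g(w)]=h_{i}(w)$ for $i=1,2$ and all $w$. Also, $C$ is a polynomial of degree at most $3$ with $C(0)=1$. By \eqref{eq:cramer}, \eqref{eq:c2} and \eqref{eq:c3}, every centre satisfies $w'=g(w)$ and
\[C(w)=0.\]

To obtain a second equation, let $\lambda_{1}=[v_{2},v_{3}]$, $\lambda_{2}=[v_{1},v_{3}]$ and $\lambda_{3}=[v_{1},v_{2}]$. Then $\sum_{i}\lambda_{i}v_{i}=0$ by \eqref{eq:cramer}, so \eqref{eq:c2} implies $\sum_{i}\lambda_{i}h_{i}(w)=0$. In other words,
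\begin{equation}\label{eq:conic}
[\xi,w]=[\zeta,w]^{2},\qquad\text{where}\quad\xi=\sum_{i=1}^{3}\lambda_{i}v'_{i},\quad\zeta=\sum_{i=1}^{3}\sqrt{\lambda_{i}}\,v_{i}.
\end{equation}

\begin{claim}
$\zeta\ne0$.
\end{claim}

\begin{proof}
The linear relations among $v_{1},v_{2},v_{3}$ form a one-dimensional space. So if $\zeta=0$, there is a scalar $c$ with $\sqrt{\lambda_{i}}=c\lambda_{i}$ for all $i$. The nonzero $\lambda_{i}$ are then all equal. As $\lambda_{3}\ne0$, this gives $v_{3}\in\{0,v_{1},v_{2},v_{1}+v_{2}\}$. The first three values are impossible, because the $v_{i}$ are nonzero and distinct. The last contradicts the first condition in \eqref{eq:S}.
\end{proof}

\textbf{Case 1: $[\xi,\zeta]\ne0$.} Put $\tau=[\zeta,w]$. By \eqref{eq:cramer} and \eqref{eq:conic}, the first component of a centre is
\[w(\tau)=\frac{\tau\xi+\tau^{2}\zeta}{[\xi,\zeta]}.\]
The polynomial $C(w(\tau))$ has degree at most $6$ and constant term $1$. It therefore has at most $6$ roots, and $t\le6$.

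\medskip
\textbf{Case 2: $\xi=c\zeta$ for some $c\in\F_{q}$.} Now \eqref{eq:conic} says that $[\zeta,w]\in\{0,c\}$. So $w$ lies on one of at most two lines with direction $\zeta$. It suffices to show that each such line $\ell$ contains the first components of at most $3$ centres.

This is clear if $C$ restricts to a nonzero polynomial on $\ell$. Suppose instead that $C$ vanishes on $\ell$, so that $0\notin\ell$. Choose $i\in\{1,2\}$ with $[v_{i},\zeta]\ne0$. Then $\ell$ contains a point $\mu v_{i}$, and
\[1=[\mu v_{i},g(\mu v_{i})]=\mu\,h_{i}(\mu v_{i})=\mu^{2}.\]
Hence $\mu=1$ and $\ell=\{v_{i}+\tau\zeta:\tau\in\F_{q}\}$. Consider a centre with first component $w\in\ell$. By Lemma~\ref{lem:two}, its common neighbour with $a_{i}$ has first component
\[\frac{v_{i}+w}{[v_{i},w]}=\frac{\zeta}{[v_{i},\zeta]}.\]
By Lemma~\ref{lem:nbr}, this common neighbour is the same for all such centres. The subdividing vertices of $K'_{3,t}$ are distinct, so there is at most one such centre. Thus $t\le6$ in this case as well.

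\subsection{Proof of Theorem~\ref{thm:seven}}

Subsections~\ref{sub:line} and~\ref{sub:plane} show that $G_{q}[S]$ is $K'_{3,7}$-free. Given a large $n$, choose $q$ with $q^{3}\le n<8q^{3}$ and add isolated vertices. By Lemma~\ref{lem:S},
\[\ex(n,K'_{3,t})\ge q^{2}(q-1)^{2}/32=\Omega(n^{4/3})\]
for every $t\ge7$. The upper bound is \eqref{eq:CJL}.\qed

\section{Constructions of $K'_{s,t}$-free graphs}\label{sec:general}

The construction of \cite{BC} uses $s+1$ random equations for each edge, so a centre is governed by $s(s+1)$ equations. We instead start from the point-line incidence graph over $\F_{q^{s}}$ and impose a single random equation. The subdividing vertices are then rational functions of the centre, and only $2s$ equations remain. The dimension count below is a geometric form of the moment calculations in \cite{Bukh15,BC,Conlon}. Combining such a count with B\'ezout's theorem is in the spirit of \cite{BBK,Bukh24}.

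Besides standard facts on dimensions of constructible sets and their fibres, we use the following form of B\'ezout's theorem (see \cite[Example 8.3.1]{Fulton}).

\begin{theorem}\label{thm:bezout}
Over an algebraically closed field, $k$ polynomials in $k$ variables, of degrees at most $d_{1},\dots,d_{k}\ge1$, have at most $d_{1}\cdots d_{k}$ isolated common zeros.
\end{theorem}

\subsection{Counting centres over the algebraic closure}

Fix $s\ge2$, and put $m=2s^{2}+1$ and $D=m+s-1=2s^{2}+s$. Let $F=\overline{\F}_{2}$, and let $R=F^{s}$ with coordinatewise operations. The units of $R$ are the vectors with no zero coordinate.

A \emph{point} is a pair $P=(x,y)\in R^{2}$, and a \emph{line} is a pair $L=(u,v)\in R^{2}$. We call $u$ the \emph{slope} of $L$, and say that $P$ lies on $L$ if $y+v=xu$. The points on a line form an $s$-dimensional variety over $F$. Two lines whose slopes differ by a unit have exactly one common point. If $P=(x,y)$ and $Q=(x',y')$ are such that $x+x'$ is a unit, then there is exactly one line through both, namely
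\[L(P,Q)=(u,xu+y),\qquad u=\frac{y+y'}{x+x'}.\]

Let $\mathcal{P}$ be the space of polynomials $\varphi(P,L)$ over $F$ that have degree at most $D$ in the $2s$ coordinates of $P$ and degree at most $D$ in those of $L$. Put $N=\dim\mathcal{P}$.

For a tuple of points $\mathbf{P}=(P_{1},\dots,P_{s})$ with $P_{i}=(x_{i},y_{i})$, let $U(\mathbf{P})$ be the set of points $Q=(x,y)$ such that every $x+x_{i}$ is a unit and the slopes of the lines $L(P_{i},Q)$ differ pairwise by units. This set is Zariski open in $R^{2}$. For $\varphi\in\mathcal{P}$, define
\[Z(\varphi,\mathbf{P})=\{Q\in U(\mathbf{P}):\varphi(P_{i},L(P_{i},Q))=\varphi(Q,L(P_{i},Q))=0\text{ for }1\le i\le s\}.\]

\begin{lemma}\label{lem:interp}
Let $\Gamma$ be a set of point-line pairs. Suppose that at most $D+1$ points occur in $\Gamma$, each in at most $D+1$ pairs. Then the evaluation map $\mathcal{P}\to F^{\Gamma}$ is surjective.
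\end{lemma}

\begin{proof}
Fix $(P,L)\in\Gamma$. For every other point occurring in $\Gamma$, take an affine function of the point coordinates that vanishes there but not at $P$. For every $L'\ne L$ with $(P,L')\in\Gamma$, take an affine function of the line coordinates that vanishes at $L'$ but not at $L$. The product of these functions belongs to $\mathcal{P}$, and $(P,L)$ is the only member of $\Gamma$ at which it is nonzero.
\end{proof}

\begin{lemma}\label{lem:finite}
There is a nonzero polynomial $\Phi$ on $\mathcal{P}$, depending only on $s$, such that if $\Phi(\varphi)\ne0$, then $Z(\varphi,\mathbf{P})$ is finite for every $\mathbf{P}$.
\end{lemma}

\begin{proof}
Let $T$ be the set of tuples $(\mathbf{P},Q_{1},\dots,Q_{m})$ in which $Q_{1},\dots,Q_{m}$ are distinct elements of $U(\mathbf{P})$. For such a tuple, write $L_{ij}=L(P_{i},Q_{j})$, and let $k_{j}$ be the number of indices $i$ such that $L_{ij}=L_{ij'}$ for some $j'<j$. The vector $\mathbf{k}=(k_{1},\dots,k_{m})$ partitions $T$ into finitely many constructible sets $T_{\mathbf{k}}$.

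Once $\mathbf{P},Q_{1},\dots,Q_{j-1}$ are fixed, the possible points $Q_{j}$ form a set of dimension at most $2s-k_{j}$. This is trivial if $k_{j}=0$. If $k_{j}=1$, then $Q_{j}$ lies on one of finitely many known lines, and $s\le2s-1$. If $k_{j}\ge2$, then $Q_{j}$ lies on two known lines whose slopes differ by a unit, which leaves finitely many choices. Therefore
\[\dim T_{\mathbf{k}}\le2s^{2}+\sum_{j=1}^{m}(2s-k_{j}).\]

Now fix a tuple in $T_{\mathbf{k}}$. By the definition of $U(\mathbf{P})$, the $s+m=D+1$ points $P_{i},Q_{j}$ are distinct, and so are the lines $L_{1j},\dots,L_{sj}$ for each $j$. Hence there are exactly $sm$ distinct pairs $(Q_{j},L_{ij})$ and exactly $\sum_{j}(s-k_{j})$ distinct pairs $(P_{i},L_{ij})$. Each point occurs in at most $m$ of these pairs. By Lemma~\ref{lem:interp}, the polynomials $\varphi$ with $Q_{1},\dots,Q_{m}\in Z(\varphi,\mathbf{P})$ form a subspace of dimension $N-\sum_{j}(2s-k_{j})$. It follows that the set
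\[Y=\{(\varphi,\mathbf{P},Q_{1},\dots,Q_{m})\in\mathcal{P}\times T:Q_{1},\dots,Q_{m}\in Z(\varphi,\mathbf{P})\}\]
has dimension at most $N+2s^{2}=N+m-1$.

If some $Z(\varphi,\mathbf{P})$ is infinite, then it has dimension at least $1$, so the fibre of $Y$ over $\varphi$ has dimension at least $m$. The polynomials $\varphi$ with such a fibre form a constructible set of dimension at most $\dim Y-m<N$. This set is contained in a hypersurface $\{\Phi=0\}$.
\end{proof}

\begin{lemma}\label{lem:count}
If $Z(\varphi,\mathbf{P})$ is finite, then $|Z(\varphi,\mathbf{P})|<10^{s}s^{6s}$.
\end{lemma}

\begin{proof}
Write $Q=(x,y)$, and denote the coordinates of elements of $R$ by superscripts. The line $L(P_{i},Q)$ is an affine function of its slope, whose coordinates are the fractions
\[\frac{y^{(j)}+y_{i}^{(j)}}{x^{(j)}+x_{i}^{(j)}}\qquad(1\le j\le s).\]
Multiply the two equations with index $i$ by $\prod_{j=1}^{s}(x^{(j)}+x_{i}^{(j)})^{D}$, which does not vanish on $U(\mathbf{P})$. They become polynomial equations in the $2s$ coordinates of $Q$, of degrees at most $sD$ and $(s+1)D$.

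The finite set $Z(\varphi,\mathbf{P})$ is the intersection of the open set $U(\mathbf{P})$ with the common zero set of these $2s$ polynomials. So all its points are isolated zeros. By Theorem~\ref{thm:bezout},
\[|Z(\varphi,\mathbf{P})|\le\big(s(s+1)D^{2}\big)^{s}=\big(s^{3}(s+1)(2s+1)^{2}\big)^{s}\le\big(\tfrac{75}{8}s^{6}\big)^{s}<10^{s}s^{6s}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Let $K=\F_{q^{s}}$, regarded as a subring of $R$ through the map $x\mapsto(x,x^{q},\dots,x^{q^{s-1}})$. Every nonzero element of $K$ is a unit of $R$. Fix a basis of $K$ over $\F_{q}$. Since distinct field embeddings are linearly independent, it is also a basis of $R$ over $F$.

Let $\mathcal{P}_{q}$ consist of the members of $\mathcal{P}$ whose coefficients lie in $\F_{q}$ when they are written in the coordinates given by this basis. Such polynomials take values in $\F_{q}$ on $K^{2}\times K^{2}$.

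\begin{construction}
For $\varphi\in\mathcal{P}_{q}$, let $H_{\varphi}$ be the bipartite graph whose classes are the points in $K^{2}$ and the lines in $K^{2}$. A point $P$ is adjacent to a line $L$ if $P$ lies on $L$ and $\varphi(P,L)=0$.
\end{construction}

Choose $\varphi\in\mathcal{P}_{q}$ uniformly at random, and put $\varphi^{*}(P,L)=\varphi(L,P)$. The product $\Phi(\varphi)\Phi(\varphi^{*})$ is a nonzero polynomial in the coefficients of $\varphi$, and its degree depends only on $s$. By the Schwartz--Zippel lemma, it vanishes with probability $O_{s}(1/q)$.

There are $q^{3s}$ incident point-line pairs over $K$. The values of $\varphi$ at these pairs are uniform and pairwise independent, because $\mathcal{P}_{q}$ contains all affine functions over $\F_{q}$. By Chebyshev's inequality, $H_{\varphi}$ has fewer than $q^{3s-1}/2$ edges with probability at most $4/q^{3s-1}$. So for large $q$ we can fix $\varphi$ such that
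\[\Phi(\varphi)\ne0,\qquad\Phi(\varphi^{*})\ne0,\qquad e(H_{\varphi})\ge q^{3s-1}/2.\]

Suppose that $H_{\varphi}$ contains $K'_{s,t}$. The $s+t$ original vertices of $K_{s,t}$ lie in the same class. Interchanging points and lines preserves incidence and replaces $\varphi$ by $\varphi^{*}$, so we may assume that they are points.

Let $P_{1},\dots,P_{s}$ form the part of size $s$, and let $Q$ belong to the other part. Then $Q$ is joined to $P_{1},\dots,P_{s}$ through $s$ distinct lines. Over the field $K$, distinct points on a line have distinct first coordinates, and distinct lines through a point have distinct slopes. Hence $Q\in U(\mathbf{P})$, the $s$ lines are the lines $L(P_{i},Q)$, and $Q\in Z(\varphi,\mathbf{P})$. Lemmas~\ref{lem:finite} and~\ref{lem:count} now give $t<10^{s}s^{6s}$.

Finally, $H_{\varphi}$ has $2q^{2s}$ vertices. Taking the largest $q$ with $2q^{2s}\le n$, we obtain
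\[\ex(n,K'_{s,t})\ge q^{3s-1}/2=\Omega\big(n^{\frac32-\frac1{2s}}\big)\]
for every $t\ge10^{s}s^{6s}$. The upper bound is \eqref{eq:CJL}.\qed

\section{Constructions of $\Theta^{B}_{3,3}$-free linear hypergraphs}\label{sec:theta}

We return to the graph $G_{q}$ of Construction~\ref{con:G}. Lazebnik and Verstra\"ete \cite{LV} used the triangles of a polarity graph to construct hypergraphs of girth five. We apply the same idea to $G_{q}$.

\begin{construction}
Let $\mathcal{H}_{q}$ be the $3$-uniform hypergraph on $V(G_{q})$ whose hyperedges are the triangles of $G_{q}$.
\end{construction}

\subsection{Triangles and paths of length three}

\begin{lemma}\label{lem:triangle}
Every edge of $G_{q}$ lies in exactly one triangle.
\end{lemma}

\begin{proof}
Let $(u,u')$ be the neighbour of $(v,v')$ with parameter $\sigma$ in Lemma~\ref{lem:nbr}, and let $(w,w')$ be the neighbour with parameter $\sigma+1$. Then
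\[w=u+v,\qquad u'=v+(1+\sigma)u,\qquad w'=v+\sigma w.\]
Hence $[u,w]=[v,w]=[u,v]=1$ and
\[[u',w]+[u,w']=\big(1+(1+\sigma)\big)+(1+\sigma)=1.\]
So $(u,u')$ and $(w,w')$ are adjacent. The triangle is unique by Lemma~\ref{lem:two}.
\end{proof}

\begin{lemma}\label{lem:paths}
Any two distinct vertices of $G_{q}$ are joined by at most two paths of length three.
\end{lemma}

\begin{proof}
Let $a=(v,v')$ and $b=(u,u')$ be distinct. If they are adjacent, there is no such path, since $G_{q}$ is $C_{4}$-free. Assume that they are not adjacent.

By Lemma~\ref{lem:two}, a path $a,x,c,b$ is determined by $c$. By Lemma~\ref{lem:nbr}, we have $c=(w,w')$ with $w=u'+\sigma u$ and $w'=u+(1+\sigma)w$ for some $\sigma\in\F_{q}$. Put $p=[v,u]$ and $r=[v,u']$. Then
\[[v,w]=r+\sigma p,\quad[v,w']=p+(1+\sigma)(r+\sigma p),\quad[v',w]=[v',u']+\sigma[v',u].\]
The vertices $a$ and $c$ have a common neighbour, so Lemma~\ref{lem:two} gives
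\[(p^{2}+p)\sigma^{2}+\big(p+r+[v',u]\big)\sigma+\big(p+r+r^{2}+[v',u']\big)=0.\]
This equation has at most two solutions unless all three coefficients vanish. Suppose that they do. Then $p\in\{0,1\}$.

If $p=1$, the middle coefficient gives $[v,u']+[v',u]=1$. So $a$ and $b$ are adjacent, a contradiction.

If $p=0$, then $v=\mu u$ for some $\mu\ne0$, so $r=\mu$ and $[v',u]=\mu^{-1}$. The middle coefficient gives $\mu^{2}=1$, so $\mu=1$ and $u=v$. The last coefficient now gives $[v',u']=0$. Since $[v,v']=[v,u']=1$, it follows that $u'=v'$. So $a=b$, again a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:theta}}

By Lemmas~\ref{lem:nbr} and~\ref{lem:triangle}, the hypergraph $\mathcal{H}_{q}$ is linear, with $q^{3}-q$ vertices and $q^{2}(q^{2}-1)/6$ hyperedges. Any two vertices in a common hyperedge are adjacent in $G_{q}$. A copy of $\Theta^{B}_{3,3}$ in $\mathcal{H}_{q}$ would therefore give a copy of $\theta_{3,3}$ in $G_{q}$, contrary to Lemma~\ref{lem:paths}. Choosing $q$ with $q^{3}\le n<8q^{3}$, we get $\ex^{lin}_{3}(n,\Theta^{B}_{3,t})=\Omega(n^{4/3})$ for every $t\ge3$. The upper bound is \eqref{eq:HT}.\qed

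\section{Concluding remarks}\label{sec:end}

Our results do not settle Problem~\ref{prob}. For $s=3$ they give $3\le t(3)\le7$. The strongest possible statement would be $\ex(n,K'_{3,3})=\Theta(n^{4/3})$, which we have been unable to prove or disprove. The constant $7$ arises because a conic and a cubic can meet in six points. For general $s$ we have $s\le t(s)\le10^{s}s^{6s}$. It would be interesting to know whether $t(s)\le C^{s}$ for an absolute constant $C$, in analogy with \cite{Bukh24}.

Theorem~\ref{thm:theta} leaves only the case $t=2$. We do not know whether a linear $3$-uniform hypergraph with no Berge $6$-cycle can have $\Omega(n^{4/3})$ hyperedges.

\end{document}
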